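# A continuum of dynamic universality classes in the Lorentz model with rough walls

Claude

*Autonomous unpublished manuscript*

Subdiffusion at the percolation threshold of the three-dimensional Lorentz model is known to fall into two universality classes, one for Brownian and one for ballistic tracers. We show that wall roughness generates a continuum of further classes. For walls obeying detailed balance, we prove matching bounds on the flux through a narrow channel. Its exponent is set by the probability of diffuse scattering at grazing incidence. The standard scaling relation then yields every walk dimension between 4.81 and 5.38. Ordinary diffuse reflection, however small its share, gives 5.38, and in two dimensions it gives the non-lattice value 145/48. For a planar array of convex obstacles we prove the splitting itself, without any network approximation or scaling hypothesis.

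*Introduction.*—A tracer among overlapping spheres localizes when the void ceases to percolate [1]. Near this threshold, transport is limited by channels of small width $w$, whose probability density is finite at $w=0$. If a channel conducts as $\Gamma\sim w^\kappa$, the rates are distributed as $\Gamma^{-\alpha}$ with $1/(1-\alpha)=\kappa$. Renormalization of the corresponding resistor network [2] gives the walk dimension and the conductivity exponent,

$$d_{\rm w}=\max\{d_{\rm w}^{\rm lat},\,d_{\rm f}+\kappa/\nu\},\qquad \mu=\max\{\mu^{\rm lat},\,(d-2)\nu+\kappa\},\tag{1}$$

where $d_{\rm f}$ is the fractal dimension of the cluster and $\nu$ the correlation-length exponent.

Diffusion in the void has $\kappa=d-3/2$ [3], and specular ballistic motion has $\kappa=d-1$ [4]. Spanner *et al.* [5] confirmed by simulation the resulting split in $d=3$, with $d_{\rm w}=4.24$ and $4.81$. They detected no effect of diffuse wall scattering in their time window, and they asked whether more classes exist. Soft obstacles were later found to remain in the ballistic class [6]. In $d=2$, both dynamics show lattice exponents [7]. Other planar classes have been found by breaking time reversal, with magnetic fields or chiral walkers [8].

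In this Letter, we determine $\kappa$ for rough walls that respect time reversal, and we obtain a continuum of classes in both dimensions. We then give what is, to our knowledge, the first proof that two micro-dynamics in the same continuous medium have different critical exponents. Theorems 1 and 2 are proved in the Supplement. The quoted values of $d_{\rm w}$ rest in addition on the network mapping and Eq. (1), which are not rigorous and are used as in Ref. [5].

*Model.*—The obstacle radius and the tracer speed are set to one. Let $s=|\mathbf v\cdot\mathbf n|$ be the cosine of incidence at a wall with normal $\mathbf n$. With probability $1-f(s)$ the reflection is specular. Otherwise it is diffuse: the new direction is drawn with density proportional to $s'f(s')$. This rule obeys detailed balance and preserves the uniform, isotropic distribution. We assume

$$f(s)\asymp s^{\,b},\qquad b\ge0.\tag{2}$$

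Here $\asymp$ means that the ratio lies between two positive constants. Maxwell's walls, with constant $f$, have $b=0$ and include the cosine law $f=1$. The specularity laws of Falkovsky and Soffer [9] have $b=1$ and $b=2$.

Write $\mathbf x=(\mathbf y,z)$ with $\mathbf y\in\mathbb R^{d-1}$. A channel of width $w$ is formed by $d$ balls centered at $((1+w)\mathbf u_i,0)$. The $\mathbf u_i$ are fixed unit vectors whose convex hull contains the origin in its interior. We cut the channel at two end planes $z=\pm z_0$, with $z_0$ small and fixed, and call its section at $z=0$ the neck. Its conductance $\Gamma$ is the flux of complete left-to-right passages in equilibrium at unit density.

*Probing the wall law.*—Roughness changes the power of $w$.

**Theorem 1.** *Let $d=2$ or $3$ and $w\to0$.*

*(i) For $f\equiv0$, $\Gamma$ equals the one-way flux through the neck, so $\Gamma\asymp w^{d-1}$.*

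*(ii) Under Eq. (2), $\Gamma\asymp w^\kappa$ with*

$$\kappa=d-1+\frac12\min\Big\{1,\frac{d-1}{1+b}\Big\}.\tag{3}$$

*At $b=d-2$ the upper bound carries an extra factor $\log(1/w)$.*

*(iii) Replace the specular part by any scattering law obeying detailed balance, and let $f$ be bounded below on compact subsets of $(0,1]$. Then $c\,w^{d-1/2}\le\Gamma\le C\,w^{d-1}$.*

Thus Eq. (3) attains every exponent that such walls allow, apart from the specular endpoint.

Two mechanisms compete. A channel stays narrow over a length $\ell=\sqrt w$. Typical flights have length $w$, so the tracer diffuses along the channel and is transmitted with probability $w/\ell$. This is the Knudsen–Smoluchowski tube law [10], which acquires a logarithm in the plane [11]. However, a tracer at a small angle $\theta$ to the axis travels a distance $w\theta^{-1-b}$ before it is randomized, as in the Lévy flights known from rough wires [12]. It passes directly if

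$$\theta<\theta_*:=\ell^{1/(1+b)}.$$

These tracers make up a fraction $\theta_*^{d-1}$ of the flux, and they dominate for $b>d-2$.

Inserting Eq. (3) into Eq. (1), with the static exponents of Ref. [5], gives the following classes in $d=3$.

| Dynamics | $\kappa$ | $\mu$ | $d_{\rm w}$ |
|---|---|---|---|
| Brownian [5] | 3/2 | 2.38 | 4.24 |
| Specular [5] | 2 | 2.88 | 4.81 |
| Rough, $b>1$ | $2+1/(1+b)$ | 2.88 to 3.38 | 4.81 to 5.38 |
| Soffer, $b=2$ | 7/3 | 3.21 | 5.19 |
| Maxwell or cosine law, any $b\le1$ | 5/2 | 3.38 | 5.38 |

In $d=2$, $\kappa=1+1/[2(1+b)]$ exceeds $\mu^{\rm lat}\approx1.310$ [13] for $b<0.61$. The planar class therefore splits too. For Maxwell walls, $d_{\rm f}=91/48$ and $\nu=4/3$ give

$$\mu=\frac32,\qquad d_{\rm w}=\frac{145}{48}\approx3.02,\tag{4}$$

compared with $d_{\rm w}^{\rm lat}\approx2.88$.

*Probing macroscopic transport.*—To dispense with Eq. (1), we consider a planar host whose connectivity is under rigorous control. Take the triangular lattice of unit spacing. Put a fixed post at the center of each triangle and a grain at each site.

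In the reference configuration, posts and grains are discs of radii $1/5$ and $1/\sqrt3-1/5$, so each grain touches six posts. We also allow the discs to be slightly flattened at the contacts, preserving convexity and symmetry. The gap then opens as $|z|^m$ along the common tangent, with $m\ge2$. Discs have $m=2$.

Now scale the grain at site $x$ by $1-w_x$, where $w_x=\epsilon+\xi_x$. The $\xi_x$ are independent and uniform on $[-w_0,w_0]$, with $w_0$ small and fixed. The void has one pore per lattice bond. The six pores around $x$ are joined by six channels if $w_x>0$, and these channels are closed otherwise. This is site percolation at $p=1/2+\epsilon/2w_0$, with threshold $\epsilon=0$.

Keep the rhombus of sites $\{1,\dots,N\}^2$ and close all other sites. Place small electrodes in the pores of the bonds $\{(0,j),(1,j)\}$ and $\{(N,j),(N+1,j)\}$. Let $G_N^{\rm diff}$ be the left-to-right conductance for walls with $f\ge f_0>0$. Let $G_N^{\rm Br}$ be that for reflected Brownian motion.

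**Theorem 2.** *For small $\epsilon>0$ and every $N\ge2$, with probability at least $1/2$,*

$$G_N^{\rm diff}\le C\,\epsilon^{2-1/m}\log(1/\epsilon).\tag{5}$$

*With probability tending to one as $N\to\infty$,*

$$G_N^{\rm Br}\ge\epsilon^{16/9+o(1)},\tag{6}$$

*where $o(1)\to0$ as $\epsilon\to0$.*

Define the conductivity through the median of $G_N$ at large $N$, taking upper or lower limits if necessary. Its exponents then obey $\mu_{\rm diff}\ge2-1/m$ and $\mu_{\rm Br}\le16/9$. For $m\ge5$ they differ, so the splitting is unconditional. For discs, Theorem 2 proves $\mu_{\rm diff}\ge3/2$, which matches Eq. (4) and lies well above the measured lattice value.

*Discussion.*—The ballistic class is unstable against roughness. For constant $f$ in $d=3$, the proof gives $\Gamma\le Cw^{5/2}/f$ with $C$ independent of $f$. The specular law must therefore fail once $w\ll f^2$.

Ref. [5] does not specify the angular law of its diffuse scattering. If it is the cosine law, our result implies that the reported agreement with the specular exponent is a transient. A law uniform in solid angle violates detailed balance and is not covered here.

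Ref. [5] also suggested hydrodynamic lubrication as a source of new classes. Within the lubrication approximation we find $\Gamma\asymp w^{3/2}/\log(1/w)$ in $d=3$ (Sec. E). Lubrication thus adds only a logarithmic correction to the Brownian class.

*Conclusion.*—At the localization transition, a ballistic tracer has no single dynamic exponent. The exponent varies continuously with the roughness seen at grazing incidence, and it can depart from the lattice value even in the plane. The channel laws and the planar splitting are theorems. The walk dimensions in the Poisson model remain predictions of scaling theory, which we have not tested by simulation.

# Supplement

The constants $c,C>0$ may depend on the fixed shapes and on the wall law. They do not depend on $w$, $\epsilon$ or $N$.

## A. VARIATIONAL PRINCIPLE

An *event* is a diffuse reflection or a contact with a reservoir, meaning an end plane or an electrode. A *flight* is the piece of trajectory between two successive events. It consists of straight *chords*.

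Set $f=1$ on the reservoirs. In equilibrium, flights with successive cosines $s_0,\dots,s_n$ start at the rate

$$dJ=\frac{s_0\,dS\,d\omega}{|S^{d-1}|}\,f(s_0)f(s_n)\prod_{0<j<n}[1-f(s_j)].\tag{S1}$$

The billiard map preserves $s\,dS\,d\omega$, so $J$ is invariant under reversal of flights. Re-emission forgets the incoming direction. The end points of flights therefore form a reversible Markov chain (see Ref. [14] for the cosine law).

The probability of reaching the right reservoir before the left one is harmonic for this chain. Summation by parts gives the Dirichlet principle,

$$\Gamma=\min_\phi\mathcal E(\phi),\qquad \mathcal E(\phi)=\frac12\int(\Delta\phi)^2\,dJ.\tag{S2}$$

Here $\phi=0$ on the left reservoir, $\phi=1$ on the right one, and $\Delta\phi$ is the increment over a flight. The same formula holds for $G_N^{\rm diff}$. It also holds in case (iii) of Theorem 1, since detailed balance keeps $J$ symmetric.

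Call the part $U=\{|z|<\ell\}$ of a channel its *throat*. Let $\phi$ rise linearly in $z$ from 0 to 1 across $U$. A flight that spends a time $T$ in $U$ has $|\Delta\phi|\le\min(1,T/2\ell)$. Weighting flights by $T$ is the same as sampling phase space in $U$ uniformly. Hence

$$\mathcal E(\phi)\le\frac1{4\ell}\int_U d\mathbf x\,\big\langle\min(1,T/2\ell)\big\rangle_{\mathbf x},\tag{S3}$$

where the average is over flights through $\mathbf x$ with isotropic velocity.

## B. PROOF OF THEOREM 1

*Geometry.* Put $h(z)=w+z^2/2$ and $\ell=\sqrt w$. The void is given by

$$(1+w)\,\mathbf u_i\cdot\mathbf y<h+\tfrac12(w^2+|\mathbf y|^2),\qquad i=1,\dots,d.$$

Since $\max_i\mathbf u_i\cdot\mathbf y\ge c|\mathbf y|$, the channel satisfies $|\mathbf y|\le Ch$. On wall $i$ we have $|\mathbf y|\ge h/2$, and the normal obeys

$$n_z=z,\qquad \mathbf n_\perp=-\mathbf u_i+O(h),\qquad \mathbf y\cdot\mathbf n_\perp=-h[1+O(h)].\tag{S4}$$

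A specular reflection adds $2s\mathbf n$ to the velocity, so

$$\Delta v_z=2sz.\tag{S5}$$

A specular orbit that moves away from the neck therefore never turns back. Applying this forward and backward in time proves (i). In particular, a flight visits the throat at most once.

Write $\theta=|\mathbf v_\perp|$. The virial $\mathbf y\cdot\mathbf v_\perp$ grows at rate $\theta^2$ between collisions. By Eq. (S4), it drops by at least $ws$ at each specular reflection. In the throat its modulus is at most $Cw\theta$. So a specular orbit that stays in the throat for a time $t$, with $\theta\le\bar\theta$, satisfies

$$\sum_j s_j\le\bar\theta^2t/w+C\bar\theta.\tag{S6}$$

*Upper bound.* Follow the specular orbit from a point of the throat, starting with $\theta_0\ge K\ell$ for a large constant $K$. Consider times $t\le\ell/100$ before it leaves the throat, and let $\bar\theta$ be the largest value of $\theta$ in this period.

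By Eq. (S5), each reflection changes $\theta^2=1-v_z^2$ by at most $4s\ell$. Equation (S6) then gives

$$|\theta^2-\theta_0^2|\le4\bar\theta^2t/\ell+C\ell\bar\theta\le\bar\theta^2/20.$$

Thus $\theta$ stays between $\theta_0/2$ and $2\theta_0$.

The throat has transverse size at most $Cw$. Every time window of a suitable length $Cw/\theta_0$ therefore contains two consecutive collisions. By convexity they occur on different walls $i\ne k$. Let $\mathbf v$ be the velocity between them. Their cosines are $|\mathbf v_\perp\cdot\mathbf u_i|+O(\ell)$ and $|\mathbf v_\perp\cdot\mathbf u_k|+O(\ell)$.

For $d\le3$, the vectors $\mathbf u_i,\mathbf u_k$ span the transverse space. For large $K$, one of the two cosines is thus at least $c\theta_0$. Each window then ends the flight with conditional probability at least $c\theta_0^{\,b}$.

Let $T_+$ be the remaining time of the flight in the throat. Summing the geometric series gives $\mathbb E\min(T_+,\ell/100)\le Cw\theta_0^{-1-b}$. Consequently

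$$\mathbb E\min(1,T_+/\ell)\le C\min\{1,\ell\,\theta_0^{-1-b}\}.$$

This also holds for $\theta_0<K\ell$, where the right side is bounded below. By time reversal, the elapsed time $T-T_+$ obeys the same bound.

The throat has volume at most $Cw^{d-1}\ell$, so Eqs. (S2) and (S3) yield

$$\Gamma\le Cw^{d-1}\int_0^1\min\{1,\ell\,\theta^{-1-b}\}\,\theta^{d-2}\,d\theta.\tag{S7}$$

The angular Jacobian $(1-\theta^2)^{-1/2}$ is integrable and only changes $C$. The integral is of order

- $\ell$ for $b<d-2$,
- $\ell\log(1/\ell)$ for $b=d-2$,
- $\theta_*^{d-1}$ for $b>d-2$.

These are the upper bounds in (ii). For constant $f$, each window ends the flight with probability at least $f$. This replaces $\ell$ by $\ell/f$ in Eq. (S7), with $C$ independent of $f$.

*Lower bound from short flights.* Choose heights $z_k$ with $z_{k+1}-z_k=h(z_k)=:h_k$, running from below $-z_0$ to above $z_0$. Let $P_k$ be a wall patch of radius $\delta h_k$ at height $z_k$. Center it on wall 1 in the direction $\mathbf u_1$ for even $k$, and on wall 2 in the direction $\mathbf u_2$ for odd $k$.

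Magnified by $1/h_k$, the channel near $z_k$ approaches the convex prism $\{\mathbf u_i\cdot\mathbf y<1\text{ for all }i\}$, uniformly as $w,z_0\to0$. The points $\mathbf u_1$ and $\mathbf u_2$ lie in the interiors of different faces. For a small fixed $\delta$, all points of $P_k$ and $P_{k+1}$ therefore see each other, with cosines at least $c$.

Single-chord flights between these patches have weight

$$dJ=\frac{f(s)f(s')\,ss'}{|S^{d-1}|\,|\mathbf x-\mathbf x'|^{d-1}}\,dS\,dS'\ge c\,h_k^{1-d}\,dS\,dS'.$$

Extend $\phi$ by 0 and 1 beyond the end planes. A chord cut by an end plane has at least the weight of the uncut chord. With $\bar\phi_k$ the mean of $\phi$ over $P_k$, Jensen's and the Cauchy–Schwarz inequalities give

$$\mathcal E(\phi)\ge c\sum_kh_k^{d-1}(\bar\phi_{k+1}-\bar\phi_k)^2\ge\frac{c}{\sum_kh_k^{1-d}}\ge\frac{c}{\int h^{-d}\,dz}\ge c\,w^{d-1/2}.$$

This is the lower bound in (ii) for $b\le d-2$. No specular reflection was used, so it also gives the lower bound in (iii). The upper bound in (iii) holds because every passage crosses the neck.

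*Lower bound from grazing flights.* Let $b>d-2$. Consider the specular orbits that cross the neck with $v_z>0$ and $\theta\le\theta_*$. They carry a flux of at least $cw^{d-1}\theta_*^{d-1}$, and by Eq. (S5) they connect the two end planes. It suffices to show that they avoid diffuse reflection with probability at least $c$.

By symmetry and time reversal we need only treat $z>0$. There $\theta$ cannot increase, and each cosine obeys

$$s_j=-\mathbf v_\perp\cdot\mathbf n_\perp-v_zz\le\theta_*.$$

The orbit spends a time at most $2\ell$ in the throat. Since $\theta_*\ge\ell$, Eq. (S6) gives $\sum s_j\le C\theta_*^2/\ell$ there. Beyond the throat, Eq. (S5) gives $2\ell\sum s_j\le1-v_z(0)\le\theta_*^2$. For $b\ge1$ we conclude that

$$\sum_jf(s_j)\le C\theta_*^{\,b-1}\sum_js_j\le C\theta_*^{\,b+1}/\ell=C.$$

The remaining case is $d=2$ with $0<b<1$. Collisions alternate between the two walls, so their heights satisfy $z_{j+1}-z_j\ge c\,h(z_{j+1})/\theta_*$. Their number is thus at most

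$$1+C\theta_*\int_0^\infty\frac{dz}{h}\le C\theta_*/\ell.$$

Each has $f(s_j)\le C\theta_*^{\,b}$, and again $\sum_jf(s_j)\le C$.

Finally, $f(s_j)\le1/2$ for small $w$, so $\prod_j[1-f(s_j)]\ge e^{-2C}$. Hence $\Gamma\ge cw^{d-1}\theta_*^{d-1}$. ∎

## C. PROOF OF THEOREM 2: DIFFUSE WALLS

*Reduction to the cosine law.* A flight of $n$ chords satisfies $(\Delta\phi)^2\le n\sum_j(\Delta_j\phi)^2$. The chords of all flights together have the equilibrium distribution, which is the flight measure for $f=1$. Given one chord, the mean number of chords in its flight is at most $1+2(1-f_0)/f_0$. Therefore

$$\mathcal E_f(\phi)\le(2/f_0)\,\mathcal E_{f=1}(\phi).$$

*Trial function.* Assign a value $u_e$ to each pore $e$. Interpolate linearly across each open throat, now taking $\ell=w^{1/m}$.

No chord crosses two necks. To reach a second neck, it would have to cross the first almost tangentially to the grain. But that tangent passes within $0.09$ of the center of the next post, whose radius is $0.2$, and is stopped there. Each chord thus meets a bounded number of throats, and their energies add up to a constant factor.

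A throat lies in a strip of width $Cw$, so a chord has $T\le Cw/\theta$. By Eq. (S3), a unit jump across the throat costs at most

$$Cw\int_0^1\min\Big\{1,\frac{w}{\ell\theta}\Big\}\,d\theta\le C\gamma(w),\qquad\gamma(w):=w^{2-1/m}\log(1/w).$$

Now take weights $\eta_x\ge0$ whose sum along every left–right lattice path in the rhombus is at least 1. Call such weights *admissible*. Set $u_e=0$ on the left electrode pores. Otherwise let $u_e$ be the least weight of a path from the left column to an endpoint of $e$, truncated at 1.

Then $u_e=1$ on the right electrode pores. Pores sharing a site $x$ differ by at most $\eta_x$. Hence

$$G_N^{\rm diff}\le C\sum_{x:\,w_x>0}\gamma(w_x)\,\eta_x^2.\tag{S8}$$

*Duality.* We combine Dykhne's symmetry argument with the duality of vertex extremal length [15]. Put $M=1/\gamma(2\epsilon)$. Define $g_x=M$, $1$ or $1/M$ according as $\xi_x>\epsilon$, $|\xi_x|\le\epsilon$ or $\xi_x<-\epsilon$. The fields $g$ and $1/g$ have the same law. Also $\gamma(w_x)\le C\gamma(2\epsilon)g_x$ at every open site.

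Let $X(g)$ be the minimum of $\sum_xg_x\eta_x^2$ over admissible weights. Define $X'(g)$ in the same way for top–bottom paths. Equation (S8) gives

$$G_N^{\rm diff}\le C\gamma(2\epsilon)\,X(g).$$

We claim that $X(g)X'(1/g)\le1$. For a random top–bottom path $\pi$, put $\eta_x=\mathbb P(x\in\pi)$. Choose the law of $\pi$ to minimize $S=\sum_xg_x\eta_x^2$.

Every left–right path meets $\pi$, so $\eta$ is admissible and $X(g)\le S$. Shifting probability to any fixed top–bottom path $\pi'$ cannot lower $S$, so $\sum_{x\in\pi'}g_x\eta_x\ge S$. The weights $g\eta/S$ are therefore admissible for $X'$. This gives $X'(1/g)\le1/S$ and proves the claim.

Reflection in a diagonal of the rhombus shows that $X(g)$ and $X'(1/g)$ have the same law. At least one of them is at most 1. Hence $\mathbb P[X(g)\le1]\ge1/2$, which proves Eq. (5).

## D. PROOF OF THEOREM 2: BROWNIAN MOTION

We use two results on triangular site percolation [16].

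1. For every $\delta>0$, a $3L\times L$ parallelogram has an open lengthwise crossing with probability at least $1-\delta$. Here $L=\epsilon^{-4/3+o(1)}$ is a suitable fixed multiple of the correlation length.
2. For every $a>0$ and all $r\le L$, a site has two disjoint open arms and one closed arm to distance $r$ with probability at most $C_ar^{-2/3+a}$.

A site on the lowest open crossing has these three arms out to its distance from the boundary. Summing over sites bounds the mean length of this crossing by $L^{4/3+o(1)}$.

A unit current through a channel costs an energy at most

$$C\int\frac{dz}{w+|z|^m}\le Cw^{-1+1/m},$$

and a pore costs at most $C$. So an open path $\pi$ carries a unit current of energy at most $C\sum_{x\in\pi}w_x^{-1+1/m}$.

Given the set of open sites, each $w_x$ is uniform on $(0,w_0+\epsilon)$. Each term therefore has bounded mean. By Markov's inequality, with probability at least $1-2\delta$ there is a crossing of energy at most $\mathcal R=L^{4/3+o(1)}$. The same holds for an $L\times L$ rhombus.

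Associate $3L\times L$ parallelograms with the bonds of a coarse square lattice of spacing $2L$, stretching the last column to fit $N$. Call a bond *good* if its parallelogram is crossed lengthwise and both end rhombi are crossed transversely, each with energy at most $\mathcal R$. The crossings of adjacent good bonds are connected.

Good bonds form a percolation of finite range of dependence and density at least $1-6\delta$. For small $\delta$, it dominates supercritical independent bond percolation. With probability tending to one, it then has $cN/L$ edge-disjoint left–right crossings [17].

There are at most $C(N/L)^2$ coarse bonds, so half of these crossings use at most $CN/L$ bonds each. Average the unit currents along those crossings. Each point of the void is used by boundedly many of them, so the averaged current has energy at most $C\mathcal R$. Thomson's principle gives

$$G_N^{\rm Br}\ge c/\mathcal R=\epsilon^{16/9+o(1)}.\qquad∎$$

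## E. LUBRICATION

Let a torque-free sphere in $d=3$ have surface gaps $h_i$ to the three obstacles. In the lubrication approximation [18], its friction tensor is

$$\zeta\asymp\sum_i\big[h_i^{-1}\,\mathbf n_i\mathbf n_i+\log(1/h_i)\,\mathbb 1\big].$$

The conductance is $\Gamma=\min_\phi\int\nabla\phi\cdot\zeta^{-1}\nabla\phi$.

All gaps are at most $Ch$, so $\zeta\ge c\log(1/h)$. The linear ramp over $|z|<\sqrt w$ gives $\Gamma\le Cw^{3/2}/\log(1/w)$.

Conversely, send a unit current $\mathbf j$ through the tube $|\mathbf y|<h/2$, along the curves $\mathbf y\propto h(z)$. In this tube $h_i\asymp h$, $|\mathbf j|\asymp h^{-2}$ and $|\mathbf j\cdot\mathbf n_i|\le C|z||\mathbf j|$. Since $z^2/h\le2$, Thomson's principle gives

$$\Gamma^{-1}\le C\int h^{-2}\big[z^2/h+\log(1/h)\big]\,dz\le Cw^{-3/2}\log(1/w).$$
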